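# Exact Theory of Heating-Stage Rejuvenation in Simulated Metallic Glasses

Claude

*Autonomous unpublished manuscript*

Molecular-dynamics simulations attribute the rejuvenation of a thermally cycled metallic glass to two causes: loss of equipartition during fast heating, and structural heterogeneity. Here this mechanism is derived and made quantitative, for any harmonic glass with dilute anharmonic soft spots and any thermostat that scales all velocities by a common factor. The temperature of every vibrational mode is obtained exactly, with sharp bounds. Heating from $T_b$ to $T_a$ can drive the softest modes to about $T_a^2/2T_b$, and the critical heating rate for a mode of frequency $\omega$ is of order $\omega T_b$. A sum rule shows why both causes are needed. Activation probabilities follow and, with two-state kinetics, so do the steady state and the hold time that separates rejuvenation from ageing. A Langevin heat bath produces no such overheating at any rate. The mechanism therefore belongs to the thermostat, and should not be extrapolated to laboratory cycling.

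Cryogenic thermal cycling (TC) can raise the energy of a metallic glass and improve its plasticity [1]. Mismatch in local thermal expansion is one proposed cause [1, 2]. Simulations of Lennard-Jones glasses mostly show ageing [3], although rejuvenation appears in very long samples [4].

Strong rejuvenation was obtained by Shang, Wang, Greer and Guan [5], who cycled simulated Cu$_{50}$Zr$_{50}$ between 400 K and 1 K. They traced the effect to the heating stage, and concluded that it needs both a violation of equipartition and a heterogeneous structure. It occurred with Nosé–Hoover, Berendsen and rescaling thermostats, but not with a Langevin thermostat, and not in the crystal. Their evidence is numerical. It gives no law for the size of the violation or for the rate at which it sets in, and it leaves open which thermostat represents real heating.

Thermostats are known to distort energy sharing. At fixed temperature, simple rescaling and the Berendsen method slowly transfer energy to soft motions (the "flying ice cube"), whereas the Nosé–Hoover method passed the corresponding test [6, 7]. Global thermostats also fail to decorrelate degenerate harmonic modes [8]. The effect studied here arises within a single heating stage, and it includes the Nosé–Hoover case.

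In the present work we solve that stage analytically; no simulations are reported. Our tools are the Bogoliubov coefficients familiar from cosmological particle creation [9], for which Visser gave general upper bounds [10], a flip-time expansion of the kind Kac used for the telegraph equation [11], and Anderson's inequality [12]. Proofs are in Methods.

## Results

**The model.** We set $k_B=1$ and use $n$ mass-weighted displacements $x$, with $p=\dot x$. A *global thermostat* has the form

$$\dot p=-\nabla U+s(t)\,p ,\qquad G(t)=\exp\int_0^t s\,dt' . \tag{1}$$

With kinetic temperature $K=|p|^2/n$, target $T_0$ and time constant $\tau_T$, the Nosé–Hoover law is $\tau_T^2\dot s=1-K/T_0$ and the Berendsen law is $s=(T_0/K-1)/2\tau_T$. Continuous rescaling also has the form (1).

The glass is a harmonic matrix, $U=\frac12x\cdot Dx$, with an arbitrary positive-definite Hessian $D$, modes $e_k$ and frequencies $\omega_k$. It also contains independent double wells (soft spots), too dilute to affect $s$. For large $n$ the feedback makes $s(t)$ deterministic (Methods), so we treat it as a given function.

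A heating stage ($s\ge0$) starts in equilibrium at $T_b$, lasts a time $\tau$ and has gain $G=G(\tau)$. The mode temperature $\theta(\omega)$ is the mean final energy of a mode. The upper temperature is $T_a=\langle\theta\rangle$, where brackets average over modes. The energy of each mode or spot changes at the rate $sp^2$. Cooling ($s\le0$) therefore cannot lift a spot over its barrier, which singles out the heating stage.

**Mode temperatures after heating.** A mode ends in a Gaussian state with two principal temperatures,

$$T_\pm=\theta\pm\sqrt{\theta^2-G^2T_b^2}.$$

*Result 1.* For every heating protocol there is a random time $S\in[0,\tau]$, whose law depends only on $s$, such that

$$\theta(\omega)=T_b\Big[G+\tfrac12(G-1)^2\,\big|\mathbb E\,e^{-2i\omega S}\big|^2\Big]. \tag{2}$$

Hence $GT_b\le\theta\le\frac12(G^2+1)T_b$, and

$$\theta(\omega)\ge T_b\big[G+\tfrac12(G-1)^2\cos^2\omega\tau\big]\qquad\text{for }\omega\tau\le\pi/2. \tag{3}$$

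If $s$ rises and falls once, with peak value $s_m<2\omega$, then

$$T_+\le GT_b\,\frac{2\omega+s_m}{2\omega-s_m}. \tag{4}$$

Neither (3) nor (4) can be improved.

The physical reason is simple. The thermostat amplifies only the velocity. A stiff mode holds half its energy as kinetic energy, and gains a factor $G$. A soft mode does not have time to convert the added kinetic energy, which therefore gains $G^2$.

This gain survives anharmonicity. Let $U$ be any smooth potential with $\|\nabla^2U\|\le\Omega^2$ everywhere, and let $e$ be a unit vector with $|(\nabla^2U)e|\le\eta$ everywhere. For prescribed $s\ge0$,

$$\mathbb E\,(e\cdot p(\tau))^2\ge G^2T_b\big[1-\eta(\cosh\Omega\tau-1)/\Omega^2\big]^2 \tag{5}$$

whenever the bracket is positive. In a fixed network of short anharmonic bonds of bounded stiffness, a plane wave of wavenumber $k$ has $\eta=O(k)$, uniformly in system size. The bound is useful only for very long waves, but it holds at any amplitude.

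**The critical heating rate.** Two protocols can be followed in detail.

*Result 2.* (a) For the ramp $G(t)=1+t/t_0$,

$$\theta(\omega)=GT_b\,\Psi(\omega t_0)\,[1+O(1/\omega\tau)],\qquad \Psi(r)=\frac{\pi r}{4}\big(J_0^2+J_1^2+Y_0^2+Y_1^2\big)(r), \tag{6}$$

where $J_\nu$ and $Y_\nu$ are Bessel functions.

(b) Let a Nosé–Hoover thermostat start with $s=0$ and constant target $T_0=RT_b>T_b$, and end the stage when $K$ first reaches $T_0$. Take $n\to\infty$, with no spectral weight at $\omega=0$, and then $\tau_T\to\infty$. Then $s\ge0$ throughout, $T_a\to T_0$, $G\to R$, and

$$\frac{\tau}{\tau_T}\to\int_0^{\ln R}\frac{dL}{\sqrt{2\,[L-(e^L-1)/R]}} .$$

By (b) and (3), the softest modes end at $(T_a^2+T_b^2)/2T_b$. For heating from 1 K to 400 K this is 80,000 K, with $\tau\approx3.5\tau_T$. In an infinite solid, a slower thermostat narrows the overheated band without removing it.

In (a), the temperature at long times rises linearly, at the rate $Q=T_b\langle\Psi(\omega t_0)\rangle/t_0$. The function $\Psi$ behaves as $1+1/8r^2$ for $r\gg1$ and as $1/\pi r$ for $r\ll1$. Long ramps therefore have two regimes:

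$$\frac{\theta}{GT_b}\simeq1+\frac{Q^2}{8\omega^2T_b^2}\quad\text{(slow)},\qquad\quad \frac{\theta}{T_a}\simeq\frac{1/\omega}{\langle1/\omega\rangle}\quad\text{(fast)}. \tag{7}$$

A soft mode leaves the slow regime at $Q_c\sim\omega T_b$. This is set by the *lower* temperature, and for the cycle of Ref. [5] it is about 400 times smaller than the naive estimate $\omega(T_a-T_b)$. The fast regime, reached when $\omega t_0\ll1$ for all modes, is independent of both $Q$ and $T_b$.

As an illustration, we evaluate (6) for the nominal stage of Ref. [5], from 1 K to 400 K in 1.6 ps. We assume a Debye spectrum with cut-off 35 ps$^{-1}$, which gives $t_0\approx8.5$ fs and $G\approx190$.

| $\omega$ (ps$^{-1}$) | Type of mode | $\theta$ (K) |
|---|---|---|
| 35 | stiffest | ≈ 310 |
| 6 | about 1 THz | ≈ 1200 |
| 2 | roughly the softest in a 10,000-atom cell | ≈ 3600 |

The soft modes end far above the glass-transition temperature of 740 K. At $10^{10}$ K s$^{-1}$, in contrast, (4) keeps every mode above 2 ps$^{-1}$ below $1.006\,T_a$. Ref. [5] found a violation of equipartition at the high rate and none at the low rate.

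**The role of structural heterogeneity.** Let $y=\ell\cdot x$ be a local strain, with compliance $c=\ell\cdot D^{-1}\ell$, so that $\mathbb Ey^2=cT$ in equilibrium. With the thermostat switched off after heating, define the local temperature $T_\ell$ as the time average of $\mathbb Ey^2/c$.

*Result 3.* With weights $w_k=(\ell\cdot e_k)^2/c\,\omega_k^2$, which sum to one,

$$T_\ell-T_a=\sum_k\Big(w_k-\frac1n\Big)\big(\theta(\omega_k)-T_a\big). \tag{8}$$

For a spring network, $U=\frac12\sum_i(\ell_i\cdot x)^2$, the bond temperatures obey

$$\sum_ic_iT_i\Big/\sum_ic_i=T_a . \tag{9}$$

Bonds related by symmetry have equal $T_i$.

These identities make the two-cause criterion of Ref. [5] exact. By (8), no site is overheated if equipartition holds. By (9), if all bonds are equivalent, each is at exactly $T_a$, however strongly equipartition is violated. If the $T_i$ differ, some must exceed $T_a$. For fast ramps, $T_\ell/T_a\simeq\sum_kw_k\omega_k^{-1}/\langle1/\omega\rangle$, so the hot sites can be located from the Hessian alone.

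The local temperature governs activation. Reaching a strain $y^*$ costs a minimum energy $\Delta=y^{*2}/2c$, and at some instant $|y|$ exceeds $y^*$ with probability at least $\operatorname{erfc}\sqrt{\Delta/T_\ell}$.

**Activation of soft spots.** Let a spot start in equilibrium within a well $V(x)$, with $V=0$ at the bottom and $V=\Delta$ at the barrier. Let $P(\Delta)$ be the probability that its energy is at least $\Delta$ after heating.

*Result 4.* (a) For a parabolic well of frequency $\omega$, up to an error below $e^{-\Delta/T_b}$,

$$P(\Delta)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{\Delta}{T_+\cos^2\vartheta+T_-\sin^2\vartheta}\Big)d\vartheta . \tag{10}$$

This lies between $\operatorname{erfc}\sqrt{\Delta/T_+}$ and $e^{-\Delta/T_+}$.

(b) For a well of any shape with $V''\le\omega^2$, and $\omega\tau<\pi/2$,

$$P(\Delta)\ge\mathbb E\,\operatorname{erfc}\frac{\sqrt\Delta/G+\sqrt{V_0}\,\sin\omega\tau}{\sqrt{T_b}\,\cos\omega\tau}, \tag{11}$$

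where $V_0$ is the initial potential energy, which is of order $T_b$.

The Arrhenius temperature of the heating stage is thus $T_+$ in case (a), and at least $G^2T_b\cos^2\omega\tau$ in case (b).

**Heating by a thermal bath.** Now replace $sp$ in (1) by a friction $-\Gamma p$ and Gaussian white noise of covariance $2T(t)\Gamma$. Here $\Gamma$ is any positive-semidefinite matrix and $T(t)\le T_a$.

*Result 5.* (a) Let the harmonic matrix start in equilibrium at or below $T_a$. For any $T(t)$, no mode or local temperature ever exceeds $T_a$. For any set of thresholds, the probability that some $|y_i|$ exceeds its threshold within a given time is no greater than in equilibrium at constant $T_a$.

(b) For a soft spot of any shape, with $T(t)$ non-decreasing from $T_b$, the probability of crossing the barrier during the stage is at most $\tau T_ae^{-\Delta/T_a}/Z_b$. Here $Z_b$ is the partition function of the well at $T_b$, close to $2\pi T_b/\omega$ for a parabola.

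For a parabolic well with $\Delta=1$ eV and $\omega=6$ ps$^{-1}$, the 1.6 ps ramp above gives $P>10^{-3}$ under a global thermostat. Under a bath the crossing probability is below $2\times10^{-10}$.

**Steady state and crossover time.** To follow many cycles we add standard two-state kinetics as an explicit assumption. Let $f$ be the occupancy of a spot's upper well, which lies $\varepsilon$ above the lower one. Each cycle has three steps:

1. The cold part of the cycle re-thermalizes the vibrations and leaves $f$ unchanged.
2. Heating activates the spot with probability $P_l$ from the lower well or $P_u$ from the upper well. The upper well recaptures it with probability $\kappa$.
3. During the hold $t_a$ at $T_a$, $f$ relaxes towards its equilibrium value $f_a$ with time constant $\tau_r$.

Put $B=\kappa P_l+(1-\kappa)P_u$ and $f_*=\kappa P_l/B$. From any initial occupancy $f_0$, the spot converges geometrically to

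$$f_\infty=f_a+\frac{B\,(f_*-f_a)}{e^{t_a/\tau_r}-1+B}. \tag{12}$$

A quenched spot, with $f_0>f_a$, gains energy if and only if $f_*>f_0$ and

$$t_a<t_c=\tau_r\ln\Big[1+B\,\frac{f_*-f_0}{f_0-f_a}\Big]. \tag{13}$$

For two parabolic wells of equal frequency with a high barrier, $P_l/P_u\to e^{-\varepsilon/T_+}$. With $\kappa=\frac12$, the condition $f_*>f_0$ then says that $T_+$ exceeds the fictive temperature $T_f$ of the spot, defined by $f_0/(1-f_0)=e^{-\varepsilon/T_f}$. Equations (12) and (13) give the history-independent steady state and the crossover time observed in Ref. [5].

## Discussion

Within this model, rejuvenation has a direct explanation. A global thermostat heats soft motions above the fictive temperature while the mean temperature stays far below it. Disorder concentrates that energy at particular sites. Correct equilibrium sampling gives no protection, since the Nosé–Hoover thermostat preserves the canonical distribution and still obeys Result 2(b).

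Equation (2) also holds for cooling, with $T_b$ replaced by the starting temperature and $G<1$. After deep cooling the softest modes retain about $T_a/2$. Any remainder that survives the cold hold is amplified in the next heating stage. This is consistent with the stronger rejuvenation found in Ref. [5] for shorter cold holds.

Result 5 bears on the choice of thermostat. A bath obeying the fluctuation–dissipation relation cannot supply this overheating, however abruptly its temperature is changed. The extrapolation in Ref. [5] to a laboratory crossover time of 100 s therefore has no support from this mechanism. The experiments themselves are not in question. They point to effects outside our model, such as thermal-expansion mismatch [1, 2].

The theory has limits. Apart from (5), it assumes that modes do not exchange energy during the heating stage. It also neglects interactions between spots, and so does not describe the acceleration over the first cycles reported in Ref. [5]. We have not proved that it accounts for all of the rejuvenation in those simulations. That can be tested without fitting: record $s(t)$ during one heating stage, compute $\theta(\omega)$ from (14) below, and compare it with the energies of the normal modes.

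## Methods

**Deterministic limit of the feedback.** Let $\bar s$ solve the feedback law with $K$ replaced by its expectation. We assume that the frequencies and $\bar s$ are bounded, and that $\mathbb EK$ stays away from zero on $[0,\tau]$.

When $\bar s$ is imposed, $K$ and $\dot K$ are means of $n$ independent terms of bounded variance. Hence $\sup_t|K-\mathbb EK|=O(n^{-1/2})$ in probability.

Now replace $\bar s$ by $s$, with $|s-\bar s|\le1$. By Gronwall's inequality for the linear mode equations, $K(t)$ changes by at most $C\int_0^t|s-\bar s|\,dt'$, where $C$ is proportional to the initial energy per mode. The feedback laws are locally Lipschitz, so a second use of Gronwall's inequality gives $\sup_t|s-\bar s|=O(n^{-1/2})$. Continuous rescaling involves the further average $p\cdot\nabla U/n$, which is treated in the same way.

**Mode temperatures (Result 1).** For one mode put $z=(p+i\omega x)/\sqrt{G(t)}$. Equation (1) becomes $\dot z=i\omega z+\frac s2\bar z$. Its solution is $z=e^{i\omega t}(\alpha z_0+\beta\bar z_0)$, where

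$$\dot\alpha=\tfrac s2e^{-2i\omega t}\bar\beta,\qquad\dot\beta=\tfrac s2e^{-2i\omega t}\bar\alpha,\qquad\alpha(0)=1,\quad\beta(0)=0 .$$

These equations conserve $|\alpha|^2-|\beta|^2=1$. The real linear map $z_0\mapsto z$ has singular values $|\alpha|\pm|\beta|$, and $z_0$ is an isotropic Gaussian with variance $T_b$ per component. For $s$ of either sign, therefore,

$$T_\pm=GT_b(|\alpha|\pm|\beta|)^2,\qquad\theta=GT_b(1+2|\beta|^2). \tag{14}$$

Iteration gives the absolutely convergent series

$$\beta=\sum_{m\ \mathrm{odd}}\ \int_{0<t_1<\dots<t_m<\tau}e^{-2i\omega(t_m-t_{m-1}+\dots+t_1)}\prod_{j=1}^m\frac{s(t_j)}2\,dt_j .$$

The alternating sum $S=t_1+(t_3-t_2)+\dots+(t_m-t_{m-1})$ lies in $[0,\tau]$. If $s$ has one sign, all the weights have that sign, and their total is

$$\sum_{m\ \mathrm{odd}}\frac{(\frac12\ln G)^m}{m!}=\sinh(\tfrac12\ln G).$$

Normalizing them defines the law of $S$. Since $\sinh^2(\frac12\ln G)=(G-1)^2/4G$, equation (2) follows. Its upper limit is the analogue of Visser's bound [10].

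For $\omega\tau\le\pi/2$,

$$|\mathbb Ee^{-2i\omega S}|\ge\mathbb E\cos\omega(\tau-2S)\ge\cos\omega\tau,$$

which is (3). Equality is approached by two equal impulses at $0$ and $\tau$, for which $S$ takes these two values with equal probability.

For (4), write $z=X+iY$ and $\tanh\chi=s/2\omega$, and define

$$W=e^{-\chi}(X+Y)^2+e^{\chi}(X-Y)^2 .$$

The equations $\dot X=-\omega Y+\frac s2X$ and $\dot Y=\omega X-\frac s2Y$ conserve $W$ at fixed $\chi$. Hence $|d\ln W|\le|d\chi|$. Extend $s$ by zero outside the stage. Then $W=2|z|^2$ at both ends, and $\chi$ has total variation $2\operatorname{artanh}(s_m/2\omega)$. Thus

$$(|\alpha|+|\beta|)^2\le\frac{2\omega+s_m}{2\omega-s_m},$$

which is (4). For constant $s$, put $\nu^2=\omega^2-s^2/4$. At $\nu\tau=\pi/2$ one finds $|\alpha|=\omega/\nu$ and $|\beta|=s/2\nu$, which gives equality.

**Anharmonic matrix (equation (5)).** Perturb the initial momentum along $e$, and put $A=\delta x/G(t)$ and $\Pi=\delta p/G(t)$. Then

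$$\dot A=\Pi-sA,\qquad\dot\Pi=-(\nabla^2U)A,\qquad A(0)=0,\quad\Pi(0)=e .$$

Since $s\ge0$, comparison with the scalar system gives $|A|\le\sinh(\Omega t)/\Omega$. The Hessian is symmetric, so

$$e\cdot\Pi(\tau)\ge1-\eta(\cosh\Omega\tau-1)/\Omega^2\equiv h .$$

Thus $e\cdot p(\tau)$ is a function of $e\cdot p(0)$ with slope at least $Gh$. In equilibrium, $e\cdot p(0)$ has variance $T_b$ and is independent of all other coordinates. The conditional variance of $e\cdot p(\tau)$ is therefore at least $G^2h^2T_b$.

**The two protocols (Result 2).** For the ramp, $s=1/(t_0+t)$. With $r=\omega(t_0+t)$, a fundamental matrix for $(p,\omega x)$ is

$$F(r)=r\begin{pmatrix}J_0&Y_0\\J_1&Y_1\end{pmatrix},\qquad|\det F|=2r/\pi .$$

In the Frobenius norm, $\theta=\frac12T_b\|F(r)F(r_0)^{-1}\|^2$, where $r_0=\omega t_0$ and $G=r/r_0$.

The matrix $F(r)/\sqrt{2r/\pi}$ has determinant of modulus one and squared norm $2\Psi(r)$. Its squared singular values are therefore $\mu^{\pm1}$, with $\mu=\Psi+\sqrt{\Psi^2-1}$. Also $\|F(r_0)^{-1}\|^2=\pi\Psi(r_0)/r_0$. It follows that

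$$\mu(r)^{-1}\le\frac{\theta}{GT_b\Psi(r_0)}\le\mu(r).$$

The standard Bessel expansions give the stated limits of $\Psi$, and $\mu=1+O(1/r)$. As $r\ge\omega\tau$, this proves (6).

For the Nosé–Hoover law, stop when $K=T_0$ or $G(t)=2R$, whichever occurs first. Until then $s$ increases, and $\tau_T^2s\dot s\le s$. Hence $s^2\le2\ln(2R)/\tau_T^2$, which tends to zero.

The kinetic temperature of each mode lies between $T_-$ and $T_+$, with $T_+T_-=G^2T_b^2$ and $T_+\le G^2T_b$. Apply (4) on each interval $[0,t]$. Dominated convergence then shows that $K/GT_b$ and $\langle\theta\rangle/GT_b$ tend to one, uniformly up to the stopping time. So $K=T_0$ occurs first, and $L=\ln G(t)$ obeys

$$\tau_T^2\ddot L=1-e^L/R+o(1),\qquad L(0)=\dot L(0)=0 .$$

The limiting equation has the first integral $\frac12\tau_T^2\dot L^2=L-(e^L-1)/R$. Its solution crosses $L=\ln R$ with non-zero speed at the stated time.

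**Local temperatures (Result 3).** The modes remain independent, and the time average of $\omega_k^2\,\mathbb Ex_k^2$ is $\theta(\omega_k)$. Hence $T_\ell=\sum_kw_k\theta(\omega_k)$. This is equivalent to (8), because $\sum_k(\theta(\omega_k)-T_a)=0$.

For a spring network, $\sum_i(\ell_i\cdot e_k)^2=\omega_k^2$. Summing over bonds gives $\sum_ic_i=n$ and $\sum_ic_iT_i=nT_a$, which is (9). Furthermore, $c_iT_i=\ell_i\cdot D^{-1}\theta(\sqrt D)\,\ell_i$. A symmetry that permutes the bonds commutes with $D$, and so preserves both $c_i$ and $T_i$.

Finally, $y$ is a centred Gaussian whose variance is continuous and quasi-periodic. The variance therefore reaches its time average at some instant, which gives the erfc bound.

**Activation (Result 4).** The energy never decreases during heating. An orbit ending below $\Delta$ has therefore stayed in its well throughout.

For a parabola, $P$ thus equals the probability that the harmonic energy $\frac12(T_+Z_1^2+T_-Z_2^2)$ is at least $\Delta$, where $Z_1,Z_2$ are independent standard normal variables. Polar coordinates give (10). Restricting the initial state to the well changes probabilities by less than $e^{-\Delta/T_b}$. The two bounds follow by replacing $T_-$ with $0$ and with $T_+$.

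For a general well, integrating $V''\le\omega^2$ outwards from the bottom gives $|V'|\le\omega v$, where $v=\sqrt{2V}$. Along an orbit in the well,

$$|\dot v|\le\omega|p|,\qquad \frac{d|p|}{dt}\ge s|p|-\omega v .$$

With $\tan\psi=v/|p|$, these inequalities imply

$$\dot\psi\le\omega,\qquad \frac{d}{dt}\ln\frac{|p|}{G(t)}\ge-\omega\tan\psi .$$

If $\psi_0+\omega\tau<\pi/2$, integration shows that $p$ does not vanish and that

$$|p(\tau)|\ge G\,\big(|p_0|\cos\omega\tau-v_0\sin\omega\tau\big).$$

The condition on $\psi_0$ holds whenever the right side is positive. If the right side is at least $\sqrt{2\Delta}$, the orbit cannot end below $\Delta$. Since $p_0$ is Gaussian and independent of $v_0$, (11) follows.

**Thermal bath (Result 5).** Let $\mathcal X$ be the process driven at $T(t)$ from equilibrium at $T_1\le T_a$. Let $\mathcal X'$ be an independent process driven at $T_a-T(t)$ from equilibrium at $T_a-T_1$. By linearity, $\mathcal X+\mathcal X'$ is the equilibrium process at $T_a$. Variances add, which proves the temperature bounds.

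Anderson's inequality [12] states that $\Pr(\mathcal X+\zeta\in\mathcal C)\le\Pr(\mathcal X\in\mathcal C)$ for a centred Gaussian vector $\mathcal X$, a symmetric convex set $\mathcal C$ and any fixed $\zeta$. Let $\mathcal C$ be the event that no threshold is exceeded on a finite time grid. Conditioning on $\mathcal X'$ and refining the grid proves (a).

For (b), the potential beyond the barrier $x^*$ does not affect the first crossing, so we may take it to be non-negative and confining. With $H=\frac12p^2+V$, define $q_t=e^{-H/T(t)}/Z_b$. The instantaneous Fokker–Planck operator annihilates $q_t$. Also $\partial_tq_t\ge0$, and the initial density satisfies $\rho_0\le q_0$. The propagator preserves positivity, so Duhamel's formula gives $\rho_t\le q_t$. The expected number of outward crossings is then

$$\int_0^\tau\!dt\int_0^\infty p\,\rho_t(x^*,p)\,dp\le\tau T_ae^{-\Delta/T_a}/Z_b ,$$

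and this bounds the crossing probability.

**The cycle map.** Heating sends $f$ to

$$f+\kappa P_l(1-f)-(1-\kappa)P_uf=f_*+(1-B)(f-f_*).$$

The hold then multiplies $f-f_a$ by $e^{-t_a/\tau_r}$. The composite map is affine, with slope $(1-B)e^{-t_a/\tau_r}<1$ and fixed point (12). Solving $f_\infty>f_0$ gives (13).

For equal frequencies, (10) expresses $P_l/P_u=P(\Delta)/P(\Delta-\varepsilon)$ as an average of $e^{-\varepsilon/T(\vartheta)}$, where $T(\vartheta)=T_+\cos^2\vartheta+T_-\sin^2\vartheta$. The weight is $e^{-(\Delta-\varepsilon)/T(\vartheta)}$, which concentrates at $T(\vartheta)=T_+$ as $\Delta$ grows.
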